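\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\MaxSpec}{MaxSpec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\charr}{char}

\begin{document}
\title[Regular modules and the lowest discriminant ideal]
{Regular modules and the lowest discriminant ideal of a Cayley--Hamilton Hopf algebra}
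\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest discriminant ideal of an algebra with trace detects the fibers with the
smallest semisimple quotient. Mi, Wu and Yakimov determined its level and its zero set
for Cayley--Hamilton Hopf algebras with basic identity fiber, and bounded the level below
by the integral order in general. We give a short proof of their theorem in full.
Tensoring the regular module of the identity fiber with an irreducible module gives a free
module over another fiber. Its composition factors give the irreducible modules of that
fiber, and the dimension of its largest semisimple quotient gives the level. The passage to
discriminants and the bound by the integral order are proved directly, without invariant
theory or dualizing complexes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Discriminant ideals of Hopf algebras}
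Many quantum groups at roots of unity are finite modules over a central Hopf subalgebra,
and are studied through their finite dimensional fibers. Discriminant ideals record how
these fibers degenerate.

Let $H$ be a Hopf algebra over an algebraically closed field $\kk$, let $C$ be a central
Hopf subalgebra, and let $\tr:H\to C$ be a $C$-linear map with $\tr(ab)=\tr(ba)$. For
$k\geq 1$, the \emph{discriminant ideal} and the \emph{modified discriminant ideal} of
level $k$ are the ideals
\[
D_k:=\big(\det[\tr(a_ia_j)]_{i,j=1}^k \mid a_i\in H\big),\quad
MD_k:=\big(\det[\tr(a_ib_j)]_{i,j=1}^k \mid a_i,b_j\in H\big)
\]
of $C$. Write $\VV_k\subseteq\MaxSpec C$ for the zero set of $D_k$. The \emph{lowest
discriminant ideal} is $D_\ell$, where $\ell$ is the least $k$ with
$\VV_k\neq\varnothing$.

For Cayley--Hamilton algebras, Brown and Yakimov \cite[Theorem 4.1(b)]{BY} expressed the
sets $\VV_k$ through the \emph{square dimension function}
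\[
\Sd(\mm):=\sum_{V\in\Irr(H/\mm H)}\dim(V)^2,\qquad \mm\in\MaxSpec C.
\]
Using this, Mi, Wu and Yakimov \cite{MWY} found $\ell$ and $\VV_\ell$ when the
\emph{identity fiber}
\[
\Hb:=H/\mm_0H,\qquad \mm_0:=C\cap\Ker\ep,
\]
is \emph{basic}, that is, has only 1-dimensional irreducible modules. In characteristic
$0$, Huang, Mi, Qi and Wu \cite{HMQW} extended the description of $\ell$ and $\VV_\ell$ to
identity fibers with the Chevalley property, by means of exact module categories and
Frobenius--Perron theory. That work was continued in \cite{HQWZ}. Our aim is an elementary
proof of the results of \cite{MWY}.

\subsection{Statements of the results}
Let $G_0$ be the group of characters of $\Hb$. It acts on each set $\Irr(H/\mm H)$ by
$V\mapsto\chi\otimes V$, see Section \ref{sec:wind}. As in \cite{MWY}, an irreducible
module $V$ is called \emph{maximally stable} if $|\Stab_{G_0}(V)|=\dim(V)^2$.

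The first theorem contains all the representation theory that we need. It involves no
trace, only the hypothesis
\medskip

\noindent
(Fin) \emph{$H$ is a finitely generated $\kk$-algebra and a finite $C$-module.}

\begin{thmA}
Assume \textup{(Fin)}. Let $\mm\in\MaxSpec C$, put $A:=H/\mm H$, and let $V$ be an
irreducible $A$-module of dimension $d$.
\begin{enumerate}
\item[(a)] There is an isomorphism of $H$-modules $\Hb\otimes V\cong A^{\oplus d}$.
\item[(b)] The module $\bigoplus_{\chi\in G_0}\chi\otimes V$ is a quotient of
$(A/\rad A)^{\oplus d}$. In particular, $\Sd(\mm)\geq|G_0|$.
\item[(c)] If $\Hb$ is basic, then $G_0$ acts transitively on $\Irr(A)$.
\end{enumerate}
\end{thmA}

From it we derive the main theorem of \cite{MWY}. Cayley--Hamilton Hopf algebras are
defined in Section \ref{sec:CH} and the integral order $io(H)$ in Section \ref{sec:io}.

\begin{thmB}[{\cite[Theorem B]{MWY}}]
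Let $(H,C,\tr)$ be a Cayley--Hamilton Hopf algebra of degree $n$, with
$\charr\kk\notin[1,n]$ and $H$ finitely generated as a $\kk$-algebra. In parts
\textup{(a)--(c)}, suppose that $\Hb$ is basic.
\begin{enumerate}
\item[(a)] If $\mm\in\MaxSpec C$ and $V\in\Irr(H/\mm H)$, then
\[
\min\{k\geq1\mid D_k\subseteq\mm\}=\frac{|G_0|\dim(V)^2}{|\Stab_{G_0}(V)|}+1.
\]
\item[(b)] $\ell=|G_0|+1$.
\item[(c)] For each $\mm\in\MaxSpec C$, these three conditions are equivalent:
\begin{enumerate}
\item[(i)] $\mm\in\VV_\ell$;
\item[(ii)] some irreducible $H/\mm H$-module is maximally stable;
\item[(iii)] every irreducible $H/\mm H$-module is maximally stable.
\end{enumerate}
\item[(d)] Whether or not $\Hb$ is basic, $G_0$ has a cyclic subgroup of order $io(H)$,
and $\ell>io(H)$.
\end{enumerate}
\end{thmB}

Its companion compares $\VV_\ell$ with the orbit of $\mm_0$ under automorphisms.

\begin{thmC}[{\cite[Theorem C]{MWY}}]
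Keep the hypotheses of Theorem B, with $\Hb$ basic.
\begin{enumerate}
\item[(a)] For each $\mm\in\MaxSpec C$, these six conditions are equivalent:
\begin{enumerate}
\item[(i)] $H/\mm H$ has a character;
\item[(ii)] $H/\mm H$ is basic;
\item[(iii)] $H/\mm H\cong\Hb$ as $\kk$-algebras;
\item[(iv)] a $\kk$-algebra automorphism of $H$ preserving $C$ maps $\mm$ onto $\mm_0$;
\item[(v)] a left winding automorphism of $H$ maps $\mm$ onto $\mm_0$;
\item[(vi)] a right winding automorphism of $H$ maps $\mm$ onto $\mm_0$.
\end{enumerate}
\item[(b)] These conditions imply $\mm\in\VV_\ell$.
\item[(c)] The converse holds if all maximally stable irreducible $H$-modules have
dimension $1$.
\end{enumerate}
\end{thmC}

Our proof of Theorem B differs from the original one in each of its three steps.
\begin{enumerate}
\item In \cite{MWY}, the bound $\Sd(\mm)\geq|G_0|$ is reached through adjunctions for dual
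modules, the 1-dimensional submodules of $V\otimes V^*$, a bound on stabilizers and an
orbit count. Here it is a comparison of the dimensions of a module and its quotient.
Transitivity is read off from the same module.
\item The link between $\Sd$ and $\VV_k$ is quoted in \cite{MWY,HMQW} from \cite{BY}, where
it is deduced in characteristic $0$ from Procesi's embedding theorem \cite{P}. Here it
comes from taking one trace of the Cayley--Hamilton identity. This also covers
$\charr\kk>n$.
\item Part (d) is obtained in \cite{MWY} from the Brown--Zhang formula for the Nakayama
automorphism \cite{BZ}, which rests on rigid dualizing complexes, and from Skryabin's
theorem on the antipode \cite{Sk}. Here it comes from the $C$-linearity of $\Ext$.
\end{enumerate}
Besides textbook algebra, the proof of Theorem B quotes two results, and both only set up
the problem, as they do in \cite{MWY}. One says that $H$ is a finite $C$-module, and the
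other that $io(H)$ is defined.

Several ingredients are known. The freeness of $H\otimes V$ is classical
\cite[Section 1.9]{Mo}. Theorem A(a) is its fiberwise form, and is a variant of the fact
that the fibers are Galois objects over $\Hb$, for which see \cite[Section 2.1]{HQWZ}.
Related decompositions are \cite[Proposition 5.15]{DPRR} and \cite[Theorem 4.1]{Ha}. The
statement of Theorem A(c) is due to Brown and Goodearl \cite[Proposition III.4.11]{BG}.
The identification of the kernel of a Cayley--Hamilton trace with the radical, through the
traces of nilpotent elements, is an idea from the theory of pseudocharacters, see
\cite{Rou} and \cite[Section 1.2]{BC}. Our contribution is the route from these
elementary facts to Theorem B, in particular the count in Theorem A(b).

Section \ref{sec:back} recalls definitions. Theorem A is proved in Section \ref{sec:A} and
Theorems B and C in Section \ref{sec:BC}. Section \ref{sec:app}, which those proofs do not
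use, recovers the auxiliary results of \cite{MWY} on irreducible modules and treats some
identity fibers that are not basic.
\medskip

\noindent
\textbf{Notation.} Tensor products are over $\kk$. The counit and antipode are $\ep$ and
$S$, and $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$. A \emph{character} is an algebra
homomorphism to $\kk$, regarded also as a 1-dimensional module. For a finite dimensional
algebra $A$, we write $\rad A$ for its radical and $\Irr(A)$ for the set of its irreducible
left modules up to isomorphism. By Wedderburn's theorem, $\Sd(\mm)=\dim(A/\rad A)$ for
$A=H/\mm H$.

\section{Background}\label{sec:back}
We recall the Cayley--Hamilton identity and one property of winding automorphisms.

\subsection{Cayley--Hamilton Hopf algebras}\label{sec:CH}
Let $\charr\kk\notin[1,n]$. For $a\in H$, define $c_i(a)\in C$ by Newton's recursion
\begin{equation}\label{newton}
c_0(a)=1,\qquad i\,c_i(a)=\sum_{j=1}^i(-1)^{j-1}c_{i-j}(a)\tr(a^j)\quad(1\leq i\leq n).
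\end{equation}
The triple $(H,C,\tr)$ is a \emph{Cayley--Hamilton Hopf algebra of degree $n$}
\cite{P,DPRR} if $\tr(1)=n$ and
\begin{equation}\label{CH}
\sum_{i=0}^n(-1)^ic_i(a)\,a^{n-i}=0\quad\text{for all } a\in H.
\end{equation}

Shirshov's theorem says that a finitely generated algebra over a commutative ring, all of
whose elements are integral of bounded degree, is a finite module over that ring
\cite[Section 4.2]{Row}. So the hypotheses of Theorem B imply (Fin). Under (Fin), the
algebra $C$ is finitely generated by the Artin--Tate lemma. Hence every $\mm\in\MaxSpec C$
is the kernel of a character of $C$. The fiber $H/\mm H$ is finite dimensional, and it is
nonzero by Nakayama's lemma. In particular, $\Hb$ is a finite dimensional Hopf algebra and
$G_0$ is finite.

\subsection{Characters and winding automorphisms}\label{sec:wind}
A character $\varphi$ of a Hopf algebra defines its \emph{left} and \emph{right winding
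automorphisms}
\[
W_l(\varphi)(h)=\sum\varphi(h_{(1)})h_{(2)},\qquad
W_r(\varphi)(h)=\sum h_{(1)}\varphi(h_{(2)}),
\]
whose inverses are $W_l(\varphi S)$ and $W_r(\varphi S)$. We have
$\ep W_l(\varphi)=\ep W_r(\varphi)=\varphi$. For a character $\varphi$ of $C$ with kernel
$\mm$, this gives
\begin{equation}\label{wind}
W_l(\varphi)(\mm)=W_r(\varphi)(\mm)=\mm_0.
\end{equation}

We identify $G_0$ with the group of characters of $H$ that agree with $\ep$ on $C$. For
$\chi\in G_0$, the module $\chi\otimes V$ is the twist of $V$ by the automorphism
$W_l(\chi)$, which fixes $C$ pointwise. Thus $V\mapsto\chi\otimes V$ is an action of $G_0$
on $\Irr(H/\mm H)$, and it preserves dimensions.

\section{The regular modules of the fibers and Theorem A}\label{sec:A}
Here we reduce the free module $H\otimes V$ modulo $\mm$, and then look at a semisimple
quotient and at the composition factors of the result.

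\begin{proof}[Proof of Theorem A]
(a) The linear endomorphisms
\[
h\otimes v\mapsto\sum h_{(1)}\otimes h_{(2)}v\quad\text{and}\quad
h\otimes v\mapsto\sum h_{(1)}\otimes S(h_{(2)})v
\]
of $H\otimes V$ are mutually inverse. The first carries the action of $H$ on the left
factor to the tensor product action. So the tensor product module $H\otimes V$ is
isomorphic to $H^{\oplus d}$.

Let $\varphi$ be the character of $C$ with kernel $\mm$. For $c\in C$,
\[
c\cdot(h\otimes v)=\sum c_{(1)}h\otimes\varphi(c_{(2)})v=W_r(\varphi)(c)\,h\otimes v.
\]
By \eqref{wind}, $\mm\cdot(H\otimes V)=\mm_0H\otimes V$. Reducing
$H\otimes V\cong H^{\oplus d}$ modulo $\mm$ therefore gives
$\Hb\otimes V\cong A^{\oplus d}$.

(b) By the Chinese remainder theorem, $\Hb$ maps onto $\bigoplus_{\chi\in G_0}\chi$. By
(a), $A^{\oplus d}$ maps onto $\bigoplus_{\chi\in G_0}\chi\otimes V$. The target is
semisimple, so the map factors through $(A/\rad A)^{\oplus d}$. Comparing dimensions gives
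$d\,\Sd(\mm)\geq d\,|G_0|$.

(c) If $\Hb$ is basic, it has a composition series with factors in $G_0$. Tensoring with
$V$ gives a composition series of $A^{\oplus d}$ with factors of the form $\chi\otimes V$.
Every irreducible $A$-module is a quotient of $A$, so it is one of these factors by the
Jordan--H\"older theorem.
\end{proof}

\section{The rank of the trace form and Theorems B and C}\label{sec:BC}
We now show that $\Sd(\mm)$ is the rank of the trace form at $\mm$, and combine this with
Theorem A. In the whole section, $(H,C,\tr)$ is as in the first sentence of Theorem B.

\subsection{The trace form of a fiber}

\begin{proposition}\label{rank}
For $\mm\in\MaxSpec C$ and $k\geq1$,
\[
D_k\subseteq\mm\iff MD_k\subseteq\mm\iff k>\Sd(\mm).
\]
Consequently, $\ell=1+\min_\mm\Sd(\mm)$.
\end{proposition}

\begin{proof}
Put $A:=H/\mm H$. The trace induces a trace $t:A\to C/\mm=\kk$, for which \eqref{newton}
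and \eqref{CH} hold. We claim that, for $x\in A$,
\begin{equation}\label{nil}
t(x^j)=0\ \text{ for all } j\geq2\quad\Longrightarrow\quad t(x)=0\ \text{ and }\ x^n=0.
\end{equation}
Indeed, \eqref{newton} gives $c_i(x)=t(x)^i/i!$. Multiply \eqref{CH} for $a=x$ by $x$ and
apply $t$. Only the term $i=n$ survives, so $t(x)^{n+1}=0$. Hence $t(x)=0$, and \eqref{CH}
becomes $x^n=0$.

Let $N$ be the kernel of the symmetric bilinear form $(a,b)\mapsto t(ab)$. It is an ideal
of $A$, and it is nil by \eqref{nil}, so $N\subseteq\rad A$. If a nilpotent element had
nonzero trace, its last power with nonzero trace would contradict \eqref{nil}. So $t$
vanishes on the ideal $\rad A$, and $N=\rad A$. The form therefore has rank $\Sd(\mm)$.

If $k>\Sd(\mm)$, every $k\times k$ matrix $[t(a_ib_j)]$ is singular, so
$D_k\subseteq MD_k\subseteq\mm$. If $k\leq\Sd(\mm)$, lift $k$ members of an orthogonal
basis of $A/N$ to $a_1,\dots,a_k\in A$. Then $\det[t(a_ia_j)]\neq0$, so neither ideal lies
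in $\mm$. (An orthogonal basis exists if $\charr\kk\neq2$. If $\charr\kk=2$, then $n=1$,
and $A=\kk$ by \eqref{CH}.)
\end{proof}

\subsection{Proof of Theorem B(a)--(c)}
By Theorem A(c), the set $\Irr(H/\mm H)$ is the orbit of any one of its members $V$. Hence
\begin{equation}\label{orbit}
\Sd(\mm)=\frac{|G_0|}{|\Stab_{G_0}(V)|}\dim(V)^2,
\end{equation}
and (a) follows from Proposition \ref{rank}. Since $\Hb$ is basic, $\Sd(\mm_0)=|G_0|$. By
Theorem A(b) this is the minimum of $\Sd$, which proves (b). It also shows that
$\mm\in\VV_\ell$ exactly when $\Sd(\mm)=|G_0|$. By \eqref{orbit}, this happens exactly when
$V$ is maximally stable. As $V$ is an arbitrary member of the nonempty set
$\Irr(H/\mm H)$, we obtain (c). \qed

\subsection{Proof of Theorem B(d)}\label{sec:io}
We first recall the definition of $io(H)$ from \cite{LWZ}. By (Fin), $H$ is a finitely
generated Noetherian PI Hopf algebra. Such an algebra has finite injective dimension $e$,
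and the \emph{right homological integral}
\[
\textstyle\int^r:=\Ext^e_{H^{\mathrm{op}}}(\kk,H)
\]
is 1-dimensional \cite[Theorems 0.1 and 0.2]{WZ}. Here $\kk$ is the trivial right module.
The algebra $H$ acts on $\int^r$ on the right through $\ep$. It acts on the left through
left multiplication on the second argument, and hence by a character $\eta$. The integral
order $io(H)$ is the least $m\geq1$ for which the bimodule $(\int^r)^{\otimes m}$ is
trivial. In other words, it is the order of $\eta$.

Let $c\in\mm_0$, and let $P_\bullet\to\kk$ be a projective resolution of right $H$-modules.
Since $c$ is central, multiplication by $c$ is a chain endomorphism of $P_\bullet$. It
lifts the zero endomorphism of $\kk$, so it is null-homotopic. Every right $H$-module map
$f:P_e\to H$ satisfies $cf(p)=f(p)c=f(pc)$. Hence $c$ annihilates $\int^r$ on the left.

Thus $\eta\in G_0$, and $\eta$ generates a cyclic subgroup of order $io(H)$. Proposition
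\ref{rank} and Theorem A(b), neither of which needs $\Hb$ to be basic, give
$\ell>|G_0|\geq io(H)$. \qed

\subsection{Proof of Theorem C}
This deduction follows \cite{MWY}. Assume (i), and let $\psi$ be a character of $H$ that
vanishes on $\mm$. Its two winding automorphisms restrict to those of $\psi|_C$ on $C$, so
\eqref{wind} gives (v) and (vi). Each of these implies (iv), and the implications
(iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are immediate. This proves
(a). Condition (iii) gives $\Sd(\mm)=|G_0|$, whence (b). Under the hypothesis of (c),
Theorem B(c) shows that every $\mm\in\VV_\ell$ satisfies (i). \qed

\section{Applications}\label{sec:app}
We finish with two further uses of Theorem A, keeping its hypotheses and notation.

\subsection{Irreducible modules and their stabilizers}
Parts (b) and (f) of \cite[Theorem A]{MWY} concern the action of $G_0$ and its
transitivity, which were treated above. The other parts are as follows.

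\begin{proposition}
Put $\Sigma:=\Stab_{G_0}(V)$.
\begin{enumerate}
\item[(a)] Each $U\in\Irr(A)$ is a quotient of $M'\otimes V$ and a submodule of
$M''\otimes V$ for suitable $M',M''\in\Irr(\Hb)$.
\item[(b)] $|\Sigma|\leq d^2$.
\item[(c)] $V$ is maximally stable if and only if $V\otimes V^*$ is a direct sum of distinct
characters, if and only if $V\otimes V^*\cong\bigoplus_{\chi\in\Sigma}\chi$.
\item[(d)] In that case $H/\Ann_H(V)\cong\End_\kk(V)$ is a twisted group algebra
$\kk_\gamma\Sigma$, for a $2$-cocycle $\gamma$ whose class is determined by $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A finite dimensional Hopf algebra has a nonzero left integral
\cite[Theorem 2.1.3]{Mo}, so the trivial module embeds in $\Hb$. Hence $U$ embeds in
$\Hb\otimes U\cong A^{\oplus\dim U}$, and therefore in $A$. It is also a quotient of $A$.
By Theorem A(a), there are a surjection $\Hb\otimes V\to U$ and an embedding
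$U\to\Hb\otimes V$. Let $0=F_0\subset F_1\subset\cdots$ be a composition series of $\Hb$.
Take the least $i$ such that the surjection is nonzero on $F_i\otimes V$, and the least $j$
such that the embedding lands in $F_j\otimes V$. Then $M'=F_i/F_{i-1}$ and
$M''=F_j/F_{j-1}$ have the required properties.

(b) The multiplicities of $V$ in the two modules of Theorem A(b) are $|\Sigma|$ and $d^2$.

(c) Here and in (d) we argue as in \cite{MWY}. Let $\pi:H\to\End_\kk(V)$ be the action.
Then $V\otimes V^*$ is $\End_\kk(V)$ with $h\cdot f=\sum\pi(h_{(1)})f\pi(Sh_{(2)})$. The
subalgebra $C$ acts on it through $\ep$, so only characters in $G_0$ can be submodules. For
$\chi\in G_0$, the identity $\pi(h)f=\sum(h_{(1)}\cdot f)\pi(h_{(2)})$ and the antipode
axiom show that
\[
E_\chi:=\{f\mid h\cdot f=\chi(h)f\ \text{ for all } h\in H\}=\Hom_H(\chi\otimes V,V).
\]
By Schur's lemma, $E_\chi$ is spanned by an invertible operator $L_\chi$ if
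$\chi\in\Sigma$, and is zero otherwise. So the sum of all 1-dimensional submodules of
$V\otimes V^*$ is $\bigoplus_{\chi\in\Sigma}E_\chi$. It is the whole module exactly when
$|\Sigma|=d^2$.

(d) The $L_\chi$ now form a basis of $\End_\kk(V)$, which equals $\pi(H)$ by Burnside's
theorem. Since $h\cdot(fg)=\sum(h_{(1)}\cdot f)(h_{(2)}\cdot g)$, we have
$L_\chi L_\psi=\gamma(\chi,\psi)L_{\chi\psi}$ with $\gamma(\chi,\psi)\in\kk^*$.
Associativity makes $\gamma$ a 2-cocycle, and rescaling the $L_\chi$ changes it by a
coboundary.
\end{proof}

\subsection{Identity fibers that are not basic}
Suppose that $M\otimes V$ is semisimple for every $M\in\Irr(\Hb)$. Then
$(\Hb/\rad\Hb)\otimes V$ is a semisimple quotient of $A^{\oplus d}$, and the count in
Theorem A(b) gives
\[
\Sd(\mm)\geq\Sd(\mm_0).
\]
It is shown in \cite{HMQW} that the supposition holds for all $\mm$ and $V$ when
$\charr\kk=0$ and $\Hb$ has the Chevalley property, meaning that tensor products of
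irreducible $\Hb$-modules are semisimple. We do not reprove that result. Granting it,
Proposition \ref{rank} gives the level $\ell=\Sd(\mm_0)+1$ found in \cite{HMQW} for
Cayley--Hamilton Hopf algebras of this kind, with no Frobenius--Perron argument.

\begin{thebibliography}{HMQW}
\bibitem[BC]{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations
and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic quantum
groups}, Birkh\"auser, Basel, 2002.

\bibitem[BY]{BY} K. A. Brown and M. T. Yakimov, \emph{Azumaya loci and discriminant ideals
of PI algebras}, Adv. Math. \textbf{340} (2018), 1219--1255; arXiv:1702.04305.

\bibitem[BZ]{BZ} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted
Hochschild (co)homology for noetherian Hopf algebras}, J. Algebra \textbf{320} (2008),
1814--1850.

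\bibitem[DPRR]{DPRR} C. De Concini, C. Procesi, N. Reshetikhin and M. Rosso, \emph{Hopf
algebras with trace and representations}, Invent. Math. \textbf{161} (2005), 1--44.

\bibitem[Ha]{Ha} N.-P. Ha, \emph{Modified trace from pivotal Hopf $G$-coalgebra},
arXiv:1804.02416.

\bibitem[HMQW]{HMQW} Y. Huang, Z. Mi, T. Qi and Q. Wu, \emph{Chevalley property and
discriminant ideals of Cayley--Hamilton Hopf algebras}, arXiv:2506.21879.

\bibitem[HQWZ]{HQWZ} Y. Huang, T. Qi, Q. Wu and R. Zhu, \emph{Chevalley property of
module-finite Hopf algebras and discriminant ideals}, arXiv:2604.15986.

\bibitem[LWZ]{LWZ} D.-M. Lu, Q.-S. Wu and J. J. Zhang, \emph{Homological integral of Hopf
algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4945--4975.

\bibitem[MWY]{MWY} Z. Mi, Q. Wu and M. Yakimov, \emph{The lowest discriminant ideal of a
Cayley--Hamilton Hopf algebra}, arXiv:2307.15477.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS
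Regional Conf. Ser. in Math. \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[P]{P} C. Procesi, \emph{A formal inverse to the Cayley--Hamilton theorem},
J. Algebra \textbf{107} (1987), 63--74.

\bibitem[Rou]{Rou} R. Rouquier, \emph{Caract\'erisation des caract\`eres et
pseudo-caract\`eres}, J. Algebra \textbf{180} (1996), 571--586.

\bibitem[Row]{Row} L. H. Rowen, \emph{Polynomial identities in ring theory}, Academic
Press, New York, 1980.

\bibitem[Sk]{Sk} S. Skryabin, \emph{New results on the bijectivity of antipode of a Hopf
algebra}, J. Algebra \textbf{306} (2006), 622--633.

\bibitem[WZ]{WZ} Q.-S. Wu and J. J. Zhang, \emph{Noetherian PI Hopf algebras are
Gorenstein}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1043--1066.
\end{thebibliography}
\end{document}
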